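\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}\noindent #1\\[4pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}\textbf{Input:} & #2\\ \textbf{Question:} & #3\end{tabularx}
\end{minipage}\end{center}}
\newcommand{\DPM}[1]{\textup{\textsc{$#1$-Diverse Perfect Matchings}}}
\newcommand{\DC}[1]{\textup{\textsc{$#1$-Disjoint Covers}}}
\newcommand{\DSP}{\textup{\textsc{Dissimilar Shortest Paths}}}
\newcommand{\SC}{\textup{\textsc{Set Cover}}}
\newcommand{\SAT}{\textup{\textsc{Sat}}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}
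\newcommand{\WK}{\ensuremath{\mathrm{WK}[1]}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\yes}{\emph{yes}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\lst}{list}

\title{Kernelization Lower Bounds for Diverse Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice between solutions is only useful if the solutions differ.
Finding $r$ perfect matchings with pairwise Hamming distance at least~$d$ is fixed-parameter tractable in $r+d$.
Polynomial kernels are known for the analogous problems on spanning trees and on pairs of unrestricted matchings, but the case of perfect matchings has remained open.
We settle it for every~$r$.
Unless \collapse{}, there is no polynomial kernel for two perfect matchings in graphs of maximum degree three.
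For every fixed $r\ge 3$, the problem is \WK-hard even on bipartite graphs of maximum degree three.
One of our constructions also rules out polynomial kernels for finding diverse shortest paths.
\end{abstract}

\section{Introduction}

In the \emph{diverse} version of a combinatorial problem, one looks for several solutions that are far apart from each other.
This is useful when some requirements are missing from the model, so that the final decision is left to a user.
Perfect matchings are a standard example: one may want several assignments of workers to tasks that have little in common.
Formally, for an integer $r\geq 2$, the problem is the following.

\problemdef{\DPM{r}}
{A graph $G$ and an integer $d\in\NN_0$.}
{Does $G$ have perfect matchings $M_1,\dots,M_r$ with $|M_i\sd M_j|\ge d$ for all distinct $i,j\in[r]$?}

Fomin, Golovach, Jaffke, Philip, and Sagunov~\cite{pairs} studied the case $r=2$, which is NP-hard.
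They solved it in polynomial time on bipartite graphs and in randomized $4^d\cdot|G|^{O(1)}$ time on general graphs.
Fomin, Golovach, Panolan, Philip, and Saurabh~\cite{collections} gave a randomized fixed-parameter algorithm for the parameter $r+d$,
and Eiben, Koana, and Wahlstr\"om~\cite{sieving} improved its running time.

It is thus natural to ask whether instances can be shrunk in polynomial time to a size polynomial in $r+d$.
Such \emph{polynomial kernels} exist for closely related problems:
for diverse pairs of matchings that need not be perfect or maximum~\cite{pairs},
for diverse bases of a matroid represented over a finite field~\cite{collections},
and even for the diverse versions of some NP-hard problems, such as \textsc{Vertex Cover}~\cite{baste} and \textsc{Max-Leaf Spanning Tree}~\cite{trees}.
For perfect matchings, to our knowledge, neither a polynomial kernel nor a superpolynomial lower bound was known for any~$r\geq 2$.

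\paragraph{Our contributions.}
We answer the question in the negative. Our main result concerns two matchings.

\begin{theorem}\label{thm:two}
Unless \collapse{}, \DPM{2} parameterized by~$d$ has no polynomial compression, and hence no polynomial kernel, even on graphs of maximum degree three.
\end{theorem}

From three matchings on, we obtain more.

\begin{theorem}\label{thm:three}
For every fixed $r\ge3$, \DPM{r} parameterized by~$d$ is \WK-hard, even on bipartite graphs of maximum degree three.
On these graphs it is also NP-hard and, unless \collapse{}, has no polynomial compression.
\end{theorem}

Problems that are \WK-hard are conjectured not to have polynomial Turing kernels either~\cite{wk}.
The two theorems cover every $r\geq 2$, on general and on bipartite graphs, except for the polynomial-time solvable case of two matchings in a bipartite graph.
They also apply to the parameter $r+d$ when $r$ is part of the input.
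Moreover, the perfect matchings of a bipartite graph are the common bases of two partition matroids.
So the kernel for bases of one matroid~\cite{collections} presumably does not extend to common bases of two.

One obstacle is that hard instances leave little room.
A perfect matching farthest from a given one can be found in polynomial time~\cite{pairs}.
Hence, for $r=2$, the only interesting graphs are those in which all perfect matchings lie within distance~$d$ of a single one.
In such a graph, a lower bound must make the matchings \emph{agree} on one of very many choices, although the objective only rewards disagreement.
In Section~\ref{sec:framework}, we turn the task into one about a few short disjoint paths in a large acyclic digraph.
We then proceed as follows.

\emph{Two matchings (Section~\ref{sec:two}).}
A path selects one of $N$ input formulas digit by digit, and auxiliary paths block all wrong digits.
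The auxiliary paths must know the preceding digits and are therefore controlled recursively.
We nest the recursion so that exchanging the tails of two paths would create an odd cycle in $M_1\sd M_2$.
This costs a factor of only $2^{O(\sqrt{\log N})}$ in the parameter.

\emph{Three or more matchings (Section~\ref{sec:three}).}
With a third matching, we can prescribe which terminals each matching connects.
This gives a routing problem with two commodities, in which a grid replaces the recursion.

\emph{Shortest paths (Section~\ref{sec:paths}).}
The same grid shows that finding $r$ shortest paths with pairwise distance at least~$d$ is \WK-hard for the parameter $r+d$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and $A\sd B$ for the symmetric difference of two sets.
For a string~$x$, its $j$-th symbol is $x_j$ and its prefix of length~$j$ is $x_{\le j}$.
Logarithms are binary.
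Weights are extended to sets by summation.
Auxiliary graphs and digraphs may have parallel edges and arcs.
The graphs that our reductions finally output are simple.

A \emph{compression} of size~$f$ for a parameterized problem is a polynomial-time algorithm that maps each instance with parameter~$k$ to an equivalent instance of some fixed language, of length at most $f(k)$.
A kernel is a compression into the problem itself.
A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction that increases the parameter at most polynomially.
Such reductions transfer both \WK-hardness and the absence of polynomial compressions.

We use two known results.
The first is a special case of the theorem on cross-compositions of bounded cost, which builds on work of Dell and van Melkebeek~\cite{dvm}.
We view \SAT{} as a language over $\{0,1\}$.

\begin{proposition}[Bodlaender, Jansen, and Kratsch {\cite[Theorem~6 of the arXiv version]{cross}}]\label{prop:cross}
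Let $Q$ be a parameterized problem and $c>1$.
Suppose that a polynomial-time algorithm maps any $N$ strings of a common length~$s$ to an instance of~$Q$ with parameter $O(N^{1/c}s^{O(1)})$,
which is a \yes-instance if and only if one of the strings is in \SAT{}.
Then $Q$ has no compression of size $O(k^{c-1})$ unless \collapse{}.
\end{proposition}

In \SC{}, we are given a nonempty family $\F\subseteq\{0,1\}^n$ and an integer $m\in[n]$.
We ask for $m$ members of~$\F$, not necessarily distinct, such that in each of the $n$ positions at least one of them has a~$1$.

\begin{proposition}[\cite{ids,wk}]\label{prop:sc}
\SC{} is NP-hard. Parameterized by~$n$, it is \WK-hard and has no polynomial compression unless \collapse{}.
\end{proposition}

\section{The General Framework}\label{sec:framework}

Both lower bounds for matchings pass through one intermediate problem.
It asks for disjoint perfect matchings in a small graph, where paths through a large digraph may serve as additional edges.

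\begin{definition}
A \emph{network} $\Net=(D,H,g)$ consists of the following.
\begin{itemize}
\item An acyclic digraph~$D$ with disjoint sets of designated \emph{sources} and \emph{sinks}, together called \emph{terminals}.
Sources have no incoming arcs, and sinks have no outgoing arcs. All other vertices are \emph{inner} vertices.
\item A loopless undirected graph~$H$ that shares exactly the terminals with~$D$.
\item An integer \emph{gain} $g(e)$ for every arc~$e$ of~$D$ and every edge~$e$ of~$H$.
\end{itemize}
The network is \emph{bipartite} if $H$ has a bipartition with all sources on one side and all sinks on the other.
Its \emph{extent} is the least integer $\kappa\ge2$ such that $|V(H)|\le\kappa$, every directed path of~$D$ has at most $\kappa$ vertices, all gains lie in $[-\kappa,\kappa]$, and $\Net$ has at most $2^\kappa$ vertices, arcs, and edges in total.
\end{definition}

\begin{definition}
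A \emph{cover}~$C$ of a network consists of edges of~$H$ and vertex-disjoint source-to-sink paths of~$D$, such that every vertex of~$H$ is an end of exactly one of these edges and paths.
Its gain $g(C)$ is the total gain of its edges and arcs.
Two covers are \emph{disjoint} if they share no edge of~$H$ and no path of one shares a vertex with a path of the other.
\end{definition}

\problemdef{\DC{r}}
{A network $\Net$.}
{Does $\Net$ have pairwise disjoint covers $C_1,\dots,C_r$ with $g(C_i)+g(C_j)\ge0$ for all distinct $i,j\in[r]$?}

This section establishes the following reduction.

\begin{theorem}\label{thm:framework}
Given a network $\Net$ of extent~$\kappa$, one can compute in $(|\Net|+\kappa)^{O(1)}$ time a simple graph~$G$ of maximum degree at most three and an integer $d\in O(\kappa^8)$ such that, for every $r\geq2$,
$\Net$ is a \yes-instance of \DC{r} if and only if $(G,d)$ is a \yes-instance of \DPM{r}.
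If $\Net$ is bipartite, then so is~$G$.
\end{theorem}

We prove it at the end of the section, after two lemmata.
The first produces a weighted graph whose perfect matchings are all close to each other.

\begin{lemma}\label{lem:weighted}
Given a network $\Net$ of extent~$\kappa$, one can compute in polynomial time a graph~$G_0$ of maximum degree at most $2^{\kappa+1}$, positive integer edge weights~$\omega$ bounded by $O(\kappa^4)$, and an integer $d_0\in O(\kappa^5)$ with the following properties.
The perfect matchings of~$G_0$ are in bijection with the covers of~$\Net$, and any two perfect matchings $M,M'$ with covers $C,C'$ satisfy
\begin{enumerate}
\item[(i)] $|M\sd M'|\le 2\kappa(\kappa+2)$, and
\item[(ii)] $\omega(M\sd M')\ge d_0$ if and only if $C$ and $C'$ are disjoint and $g(C)+g(C')\ge0$.
\end{enumerate}
If $\Net$ is bipartite, then so is~$G_0$.
\end{lemma}

\begin{proof}
For each terminal~$z$, move all arcs at~$z$ to a new inner vertex, and join this vertex to~$z$ by one suitably directed arc of gain zero.
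This preserves covers, their gains, and their disjointness.
Now each terminal is incident to exactly one arc, and each directed path has at most $L:=\kappa+2$ vertices.

To obtain $G_0$, start with~$H$.
For each inner vertex~$v$, add vertices $v^-,v^+$ and the \emph{idle} edge $v^-v^+$.
For each arc $uv$, add an edge $u^+v^-$, where $u^+:=u$ for a source and $v^-:=v$ for a sink.
We identify this edge with the arc.
The degree bound is clear.
If $\Net$ is bipartite, then putting all $v^+$ with the sources and all $v^-$ with the sinks gives a bipartition of~$G_0$.

At each inner vertex, a perfect matching~$M$ uses either the idle edge, or one incoming and one outgoing arc.
As $D$ is acyclic, the arcs in~$M$ form vertex-disjoint source-to-sink paths.
Together with $M\cap E(H)$, they form a cover~$C$, and every cover arises from exactly one perfect matching.

Let $I$ be the set of idle edges and $F(M):=M\sd I$.
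This set consists of the edges and arcs of~$C$ and the idle edges of the inner vertices visited by~$C$.
Since each terminal has only one arc, $C$ and $C'$ are disjoint if and only if $F(M)\cap F(M')=\emptyset$.
Every cover consists of exactly $h/2$ edges and paths, where $h:=|V(H)|\le\kappa$.
Hence $|F(M)|\le\kappa L$ and $|g(C)|\le\Gamma:=\kappa^2L$.
As $M\sd M'=F(M)\sd F(M')$, this proves~(i).

Set $\lev(v):=0$ for sources and $\lev(v):=L+1$ for sinks.
For an inner vertex~$v$, let $\lev(v)$ be the largest number of vertices on a directed path ending in~$v$.
Levels increase strictly along arcs.
With $K:=3\Gamma$, define
\[
\omega(e):=\begin{cases}
K & \text{if $e$ is idle,}\\
K\bigl(2\lev(v)-2\lev(u)-1\bigr)+g(e) & \text{if $e$ is an arc $uv$,}\\
K(2L+1)+g(e) & \text{if $e\in E(H)$.}
\end{cases}
\]
Every weight is at least $K-\kappa>\Gamma$.
Apart from its gain, a source-to-sink path with $a$ arcs contributes $2K(L+1)-aK+(a-1)K=K(2L+1)$ to $\omega(F(M))$, just as an edge of~$H$ does.
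So for $d_0:=hK(2L+1)$ we have $\omega(F(M))=d_0/2+g(C)$, and thus
\[
\omega(M\sd M')=d_0+g(C)+g(C')-2\,\omega\bigl(F(M)\cap F(M')\bigr).
\]
If $C$ and $C'$ are disjoint, then the last term vanishes.
Otherwise, more than $2\Gamma\ge g(C)+g(C')$ is subtracted.
This proves~(ii).
\end{proof}

The second lemma removes large degrees and weights by folklore operations.
What matters is that the new threshold does not grow with the size of the graph.

\begin{lemma}\label{lem:unweighted}
Let $G_0$ be a graph of maximum degree at most $2^\delta$ with weights $\omega\colon E(G_0)\to\NN_0$, and let any two perfect matchings of~$G_0$ differ in at most $B\geq1$ edges.
Put $\Lambda:=B(4\delta+1)$.
In time polynomial in $|G_0|$, $\Lambda$, and the largest weight, one can compute a simple graph~$G$ of maximum degree at most three such that there is a bijection $M\mapsto\widehat M$ between the perfect matchings of $G_0$ and~$G$ with
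\[
|\widehat M\sd\widehat M'|\ge4\Lambda d_0\iff\omega(M\sd M')\ge d_0\qquad\text{for all } d_0\in\NN_0.
\]
If $G_0$ is bipartite, then so is~$G$.
\end{lemma}

\begin{proof}
Replace each vertex of degree $p>3$ by a rooted binary tree with $p$ leaves and depth at most~$\delta$, and attach one of its edges to each leaf.
Subdivide every tree edge once.
All new edges get weight zero.

Such a tree has one more node than it has subdivision vertices.
Therefore, a perfect matching matches exactly one node, necessarily a leaf, to the outside.
Each choice of this leaf has a unique completion, which matches every subdivision vertex to its neighbor farther from the leaf.
So perfect matchings are preserved bijectively.
The completions for two leaves differ only on the path between them, which has at most $4\delta$ edges.
The symmetric difference of two perfect matchings of~$G_0$ is a union of disjoint cycles and so meets at most $B$ vertices.
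Hence any two perfect matchings of the new graph differ in at most $\Lambda$ edges.

Next, replace every edge~$e$ by a path with $4\Lambda\omega(e)+3$ edges, and call the result~$G$.
As these lengths are odd, perfect matchings are again preserved bijectively.
Two of them differ on the whole path if they differed on~$e$, and nowhere on the path otherwise.
Thus
\[
4\Lambda\,\omega(M\sd M')\le|\widehat M\sd\widehat M'|\le4\Lambda\,\omega(M\sd M')+3\Lambda,
\]
which gives the equivalence.
Both operations preserve bipartiteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
Apply Lemma~\ref{lem:weighted}, and then Lemma~\ref{lem:unweighted} with $\delta=\kappa+1$ and $B=2\kappa(\kappa+2)$.
Set $d:=4\Lambda d_0\in O(\kappa^8)$.
Two perfect matchings of~$G$ have distance at least~$d$ exactly if their covers are disjoint and have nonnegative total gain.
\end{proof}

\section{Application: Two Matchings}\label{sec:two}

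In this section, we prove Theorem~\ref{thm:two}.
Two matchings can exchange their edges along any cycle of their symmetric difference without changing their distance.
Instead of prescribing which matching does what, we therefore rely on the fact that all these cycles are even.
This leads to the following notion, which is related to the even factors of Cunningham and Geelen~\cite{even}.

\begin{definition}
A \emph{hub digraph} is a digraph~$W$ with integer gains on its arcs and a set~$X$ of vertices, called \emph{hubs}, such that $W-X$ is acyclic.
Each hub is labeled \emph{even} or \emph{odd}.
A \emph{packing} is a set of vertex-disjoint directed cycles such that every hub lies on one of them, each of them contains an even number of odd hubs, and their total gain is nonnegative.
\end{definition}

We allow side constraints on a few arcs.
A \emph{guard} is a Boolean circuit~$\Phi$ in which some of the inputs are arcs of~$W$.
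A packing sets such an input to~$1$ if it uses the arc, and to~$0$ otherwise.
It \emph{satisfies}~$\Phi$ if the remaining inputs can be chosen so that $\Phi$ outputs~$1$.
By $|\Phi|$ we denote the number of inputs and gates, where gates have fan-in at most two.

\begin{lemma}\label{lem:guard}
Let $W$ be a hub digraph with hub set~$X$ and guard~$\Phi$.
Let $k$ bound $|X|$, $|\Phi|$, $\log|W|$, the absolute values of the gains, and the number of vertices on any directed path of $W-X$.
One can compute in polynomial time a network of extent $O(k)$ that is a \yes-instance of \DC{2} if and only if some packing of~$W$ satisfies~$\Phi$.
\end{lemma}

\begin{proof}
We first eliminate the guard and then build the network.
Unless stated otherwise, new arcs and edges have gain zero.

\medskip\noindent\textbf{Step 1: Coupling two arcs.}
We use an analogue of the exclusive-or gadgets known from Hamiltonian cycle reductions~\cite{gjt}.
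To \emph{couple} distinct arcs $e=uv$ and $f=u'v'$, delete them.
For $i\in[2]$, add even hubs $a_i,c_i$, an odd hub~$b_i$, and the four arcs $a_i\rightleftarrows b_i\rightleftarrows c_i$.
Then add the arcs
\[
ua_1,\quad c_1a_2,\quad c_2v\qquad\text{and}\qquad u'c_1,\quad a_1c_2,\quad a_2v'.
\]
The arcs $c_2v$ and $a_2v'$ inherit the names and gains of $e$ and~$f$, so they can be coupled again later.

A cycle of length two through~$b_i$ has exactly one odd hub.
Hence every packing contains either $a_ib_ic_i$ or $c_ib_ia_i$ as a subpath.
If it contains $a_1b_1c_1$, then the predecessor of~$a_1$ is~$u$ and the successor of~$c_1$ is~$a_2$.
So it traverses $u\,a_1b_1c_1\,a_2b_2c_2\,v$.
In the other case, it likewise traverses $u'\,c_1b_1a_1\,c_2b_2a_2\,v'$.
Each traversal visits all six new hubs, two of which are odd.
Thus the new packings correspond exactly to the old packings that use exactly one of $e$ and~$f$.

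\medskip\noindent\textbf{Step 2: Eliminating the guard.}
We may assume that $\Phi$ consists of \textsc{nand} gates.
Introduce a variable for every input and every gate.
For a gate $\zeta=\neg(\xi\wedge\eta)$, introduce three further variables $z_{00},z_{01},z_{10}$, and require that each of the sets
\[
\{z_{00},z_{01},z_{10},\neg\zeta\},\qquad\{\xi,z_{00},z_{01}\},\qquad\{\eta,z_{00},z_{10}\}
\]
contain exactly one true literal.
The four choices in the first set yield exactly the four rows of the truth table.
Impose the same requirement on the singleton containing the output gate.

A \emph{selector} with $j$ options consists of two even hubs $p,p'$, the arc $p'p$, and $j$ parallel arcs from $p$ to~$p'$, called its options.
Every packing uses exactly one option.
For each variable~$\xi$, add a selector with two options named $\langle\xi\rangle$ and $\langle\neg\xi\rangle$.
For each set of literals above, add a selector with one option per literal~$\lambda$, and couple this option with $\langle\neg\lambda\rangle$.
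Finally, couple each arc of~$W$ that is an input~$\xi$ of~$\Phi$ with $\langle\neg\xi\rangle$.
By Step~1, the resulting hub digraph~$W'$ has a packing if and only if some packing of~$W$ satisfies~$\Phi$.
We have added $O(|\Phi|)$ vertices, all of them hubs.

\medskip\noindent\textbf{Step 3: The network.}
Obtain $D$ from~$W'$ by splitting each hub~$x$ into a sink~$x^-$, which receives the incoming arcs, and a source~$x^+$, which receives the outgoing arcs.
If $x$ is even, then $H$ gets the edge $x^-x^+$.
If $x$ is odd, then $H$ gets a new vertex~$x^0$ and the edges $x^-x^0$ and $x^0x^+$.
This network has extent $O(k)$.

Let $C_1,C_2$ be disjoint covers with $g(C_1)+g(C_2)\ge0$.
Each terminal has only one edge in~$H$, so exactly one of the covers has a path with an end there.
Identifying $x^-$ with~$x^+$ thus joins the paths into vertex-disjoint cycles through all hubs.
At an even hub, one cover uses $x^-x^+$, so both paths belong to the other cover.
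At an odd hub, the covers use different edges at~$x^0$, so the two paths belong to different covers.
Hence every cycle has an even number of odd hubs, and we have found a packing.

Conversely, cut the cycles of a packing at the hubs.
Since each cycle has an even number of odd hubs, we can distribute the resulting paths among $C_1$ and~$C_2$ so that the cover changes exactly at the odd hubs.
At an even hub, give $x^-x^+$ to the cover that has no path there.
At an odd hub, give $x^0x^+$ to the cover with the incoming path and $x^-x^0$ to the other.
This yields two disjoint covers whose total gain is that of the packing.
\end{proof}

We now encode a choice among $q^t$ strings of length~$s$.
The guard cannot read all these strings, so $s$ paths will each look up one bit for it.
Each such path remembers the address $x\in[q]^t$ of its string by its position in the digraph, and it learns the address one digit at a time.
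For the $j$-th digit, two further paths that know the first $j-1$ digits block the smaller and the larger values, respectively.

\begin{construction}\label{con:wires}
Let $q\ge2$, $t\ge1$, and $s\geq 1$, and let a string $\varphi^x\in\{0,1\}^s$ be given for each $x\in[q]^t$.
We build a hub digraph~$W$ and a guard~$\Phi$. Gains that are not specified are zero.

\begin{description}
\item[Wires.]
The \emph{wires} are the nodes of a rooted forest with roots $u_1,\dots,u_s$.
Each wire has a \emph{rank}, and the roots have rank~$t$.
A wire of rank~$h$ has children $b_1,\dots,b_{2h}$, where $b_{2j-1}$ and $b_{2j}$ have rank $j-1$.
By induction, its subtree contains $1+2(3^0+\dots+3^{h-1})=3^h$ wires.
For $a\in[q]$, set $\pi_{b_{2j-1}}(a):=a$ and $\pi_{b_{2j}}(a):=q+1-a$.

\item[Hubs.]
For a wire~$u$ with children $b_1,\dots,b_{2h}$, define the sequence
\[
\lst(u):=\lst(b_{2h}),\ \lst(b_{2h-1}),\ \dots,\ \lst(b_1),\ u.
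\]
Arrange the list of each root cyclically, and place one hub between any two consecutive wires.
This hub is the \emph{end} of the earlier wire and the \emph{start} of the later one.
It is odd if and only if the depths of the two wires in the forest have different parity.

\item[Stations.]
Each non-root wire~$b$, say of rank~$h$, has a \emph{station}~$A_b$.
It consists of the vertices $(b,p,c)$ with $p\in[q]^h$ and $c\in\{0,\dots,q\}$, and of the \emph{chain arcs} from $(b,p,c-1)$ to $(b,p,c)$ for $c\in[q]$.
Each chain arc has gain~$-1$.

\item[Exits.]
Each non-root wire~$b$ has an \emph{exit} vertex $o_{b,a}$ for every $a\in[q]$.
It receives an arc from $(b,p,\pi_b(a)-1)$ for every~$p$, and it has an arc of gain $\pi_b(a)-1$ to the end of~$b$.
Each root~$u$ has two exits $o_{u,0}$ and $o_{u,1}$, each with an arc to the end of~$u$.
A wire~$u$ \emph{reports}~$a$ if the arc leaving $o_{u,a}$ is used.

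\item[Routes.]
Let $u$ be a wire of rank~$h$ with children $b_1,\dots,b_{2h}$, and let $x\in[q]^h$.
The \emph{route} $R_u(x)$ begins at the start of~$u$.
For $i=1,\dots,2h$ in this order, it visits
\[
\bigl(b_i,\ x_{\le j-1},\ \pi_{b_i}(x_j)\bigr),\qquad\text{where } j=\lceil i/2\rceil.
\]
If $u$ is not a root, then the route finishes in $(u,x,0)$.
If $u$ is the root~$u_k$, then it finishes in $o_{u,\varphi^x_k}$.
We add every arc that occurs on some route, once.

\item[Guard.]
The guard reads the arcs leaving the exits.
It checks that all non-root wires of equal rank report the same value, and that the bits reported by $u_1,\dots,u_s$ form a string in \SAT{}.
For the latter check, it takes a satisfying assignment from its remaining inputs.\hfill$\diamond$
\end{description}
\end{construction}

To analyze the construction, we associate with each wire~$u$ a directed path of \emph{stops}: the start of~$u$, the stations $A_{b_1},\dots,A_{b_{2h}}$ of its children, its own station~$A_u$ if it has one, and the end of~$u$.
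Here, the exits of~$u$ count as part of its end, and the two roles of a hub count as different stops.
The union of these paths is the \emph{skeleton}.
The paths of two wires meet only if one wire is the parent of the other, and then in exactly one stop.
So the underlying undirected graph of the skeleton is a forest.

Every arc of~$W$ lies within a stop or follows an arc of the skeleton.
In particular, deleting the hubs leaves an acyclic digraph in which every directed path has at most $3^t(q+1)$ vertices.

Cutting a packing at the hubs gives, for each wire~$u$, one path~$P_u$ that begins at the start of~$u$.
In principle, this path could change to another wire at a station.
The order of the lists prevents this.

\begin{lemma}\label{lem:straight}
In every packing of~$W$, each path~$P_u$ visits exactly the stops of~$u$.
\end{lemma}

\begin{proof}
For each arc of the skeleton, count the paths that follow it.
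This defines a flow with supply one at every start and demand one at every end.
Assigning one to every arc gives a flow with the same supplies and demands.
In a forest, there is only one such flow.
Hence each station~$A_b$ is entered by exactly two paths, one along~$b$ and one along the parent of~$b$, and it is left in the same way.
Call $A_b$ \emph{straight} if each of the two paths leaves along the wire on which it entered.
We have to show that all stations are straight.

We prove by induction on the rank of~$u$ that the stations of all proper descendants of~$u$ are straight.
For rank zero, there are none.
Now let $u$ have children $b_1,\dots,b_{2h}$.
By induction, only $A_{b_1},\dots,A_{b_{2h}}$ remain to be checked.
Suppose that one of them is not straight, and let $A_{b_i}$ be the first.

Then $P_u$ follows~$u$ up to $A_{b_i}$ and continues to the end of~$b_i$.
In the cyclic order, $b_i$ is followed by $\lst(b_{i-1}),\dots,\lst(b_1)$ and then by~$u$.
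For every wire~$v$ in these $i-1$ lists, all stations among the stops of~$v$ are straight, so $P_v$ reaches the end of~$v$.
Together with~$P_u$, these paths form one cycle of the packing.
Its hubs are exactly those passed when moving from $b_i$ to~$u$ in the cyclic order.
The depths of $b_i$ and~$u$ differ by one, so an odd number of these hubs are odd.
This is a contradiction.
\end{proof}

Next, we show that all wires use prefixes of the same address.

\begin{lemma}\label{lem:or}
Some packing of~$W$ satisfies~$\Phi$ if and only if $\varphi^a\in\SAT{}$ for some $a\in[q]^t$.
\end{lemma}

\begin{proof}
\textbf{($\Leftarrow$):}
Let each wire~$u$, of rank~$h$, follow the route $R_u(a_{\le h})$.
A root then proceeds to its end.
A non-root wire continues along chain arcs to $(u,a_{\le h},\pi_u(a_{h+1})-1)$ and leaves through $o_{u,a_{h+1}}$.
In the station~$A_u$, its parent visits only $(u,a_{\le h},\pi_u(a_{h+1}))$.
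So the paths meet only in hubs.
Each has gain zero, and they form one cycle per root.
This cycle passes through the whole cyclic list, along which the parity of the depth changes an even number of times.
Hence we have a packing.
All non-root wires of rank~$h$ report $a_{h+1}$ and the roots report~$\varphi^a$, so $\Phi$ is satisfied.

\textbf{($\Rightarrow$):}
Consider a packing that satisfies~$\Phi$.
For $j\in[t]$, let $a_j$ be the value reported by the non-root wires of rank $j-1$.
By Lemma~\ref{lem:straight}, the path of such a wire~$b$ enters $A_b$ at position~$0$ and leaves it at position $\pi_b(a_j)-1$.
The gain of its last arc exactly cancels the gains of these chain arcs.
No other arcs have positive gain, and the total gain is nonnegative.
Therefore, no path~$P_u$ uses a chain arc in the station of a child of~$u$.

So $P_u$ visits one vertex in each such station, and moves between them along arcs of routes of~$u$.
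Its vertex in $A_{b_i}$ determines a string of length $\lceil i/2\rceil$, and each of these strings is a prefix of the next.
Thus $P_u$ begins with a route $R_u(x^u)$.

We show by induction on~$j$ that $x^u_{\le j}=a_{\le j}$ for every wire~$u$ of rank at least~$j$.
This is trivial for $j=0$.
Let $j\ge1$, and let $b$ be one of the children $b_{2j-1},b_{2j}$ of~$u$.
By induction, both $x^b$ and $x^u_{\le j-1}$ are equal to $p:=a_{\le j-1}$.
The path~$P_b$ occupies all vertices $(b,p,c)$ with $c<\pi_b(a_j)$, while $P_u$ visits $(b,p,\pi_b(x^u_j))$.
Hence $\pi_b(x^u_j)\ge\pi_b(a_j)$.
For the two children, this reads $x^u_j\ge a_j$ and $x^u_j\le a_j$, which completes the induction.

In particular, every root follows the route for~$a$.
The roots thus report $\varphi^a$, and the guard ensures that $\varphi^a\in\SAT{}$.
\end{proof}

It remains to balance the number of digits against the size of the alphabet.

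\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $N$ strings of length~$s$ be given. We may assume that $N\ge2$ and $s\geq1$.
Set $t:=\lceil\sqrt{\log N}\,\rceil$ and $q:=\lceil N^{1/t}\rceil$.
Then $N\le q^t\le2^tN$, and both $q$ and $3^t$ are in $2^{O(\sqrt{\log N})}$.
Index the strings by $[q]^t$, repeating some if necessary, and apply Construction~\ref{con:wires}.

The digraph~$W$ has $s3^t$ hubs and $O(st\,3^tq^t)$ vertices and arcs, and its gains lie in $[-1,q]$.
The guard reads at most $s3^tq$ arcs and simulates a polynomial-time verifier for \SAT{} on a string of length~$s$.
It can thus be built in $(s3^tq)^{O(1)}$ time.
So the construction takes polynomial time, and Lemma~\ref{lem:guard} applies with $k\in(s3^tq)^{O(1)}$.

By Lemma~\ref{lem:or}, Lemma~\ref{lem:guard}, and Theorem~\ref{thm:framework}, we obtain in polynomial time an instance $(G,d)$ of \DPM{2} that is a \yes-instance if and only if one of the strings is in \SAT{}.
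The graph~$G$ has maximum degree at most three, and
\[
d\le s^{O(1)}\cdot2^{O(\sqrt{\log N})}.
\]
For every constant $c>1$, this is in $O(N^{1/c}s^{O(1)})$.
Hence Proposition~\ref{prop:cross} excludes compressions of every polynomial size, unless \collapse{}.
\end{proof}

\section{Application: Three or More Matchings}\label{sec:three}

We prove Theorem~\ref{thm:three} at the end of this section by a reduction from \SC{}.
As an intermediate step, we consider acyclic digraphs with disjoint source sets $S_1,S_2$ and disjoint sink sets $T_1,T_2$, all of the same size.
A \emph{routing} is a set of vertex-disjoint paths that uses all terminals, and in which each path leads from $S_1$ to~$T_1$ or from $S_2$ to~$T_2$.

Arrangements of rows and columns are a familiar tool for disjoint paths in acyclic digraphs; see, for example, Chitnis~\cite{chitnis}.
Here, the vertices at each crossing encode prefixes of the input sets.
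This keeps all paths short, however large the family is.

\begin{lemma}\label{lem:grid}
Given an instance $(\F,m)$ of \SC{} with $\F\subseteq\{0,1\}^n$, one can compute in polynomial time an acyclic digraph~$D$ with terminal sets $S_1,S_2,T_1,T_2$ of size $mn$ each, which has a routing if and only if $(\F,m)$ is a \yes-instance.
Every directed path of~$D$ has at most $2n+1$ vertices, no arc joins two terminals, and some sink is reachable from some source.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the set of prefixes of length~$j$ of members of~$\F$.
For a nonempty binary string~$z$, let $\flip(z)$ be $z$ with its last bit complemented.
Write $a\wedge b$ for $\min\{a,b\}$.

We create $m$ disjoint \emph{grids}.
Each has a \emph{cell} $(a,b)$ for all $a,b\in[n]$, which contains a vertex $(a,b,z)$ for every $z\in\Pi_{(a\wedge b)-1}\times\{0,1\}$.
Each grid has its own terminals $\rho_a\in S_1$, $\sigma_b\in S_2$, and $\tau_b\in T_2$ for $a,b\in[n]$.
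The sinks $T_1:=\{t_{a,i}\mid a\in[n],\,i\in[m]\}$ are shared by all grids.
In every grid, we add the arcs of the following routes.
\begin{itemize}
\item For $a\in[n]$ and $x\in\Pi_a$, the \emph{row route} of~$x$ starts at $\rho_a$ and visits $(a,b,x_{\le a\wedge b})$ for $b=1,\dots,n$.
Its last vertex $(a,n,x)$ gets arcs to $t_{a,2},\dots,t_{a,m}$, and also to $t_{a,1}$ if $x_a=1$.
\item For $b\in[n]$ and $y\in\Pi_b$, the \emph{column route} of~$y$ starts at $\sigma_b$, visits $(a,b,\flip(y_{\le a\wedge b}))$ for $a=1,\dots,n$, and ends in~$\tau_b$.
\end{itemize}
Every arc between cells increases one coordinate by one and keeps the other.
The structural claims follow.

\textbf{($\Leftarrow$):}
Assign one member of a set cover to each grid, and take the row and column routes of all its nonempty prefixes.
Each cell is visited by one row and one column, and their vertices differ in the last bit.
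For each~$a$, the string of some grid has a~$1$ in position~$a$.
Extend row~$a$ of that grid to $t_{a,1}$, and row~$a$ of the other grids to $t_{a,2},\dots,t_{a,m}$.

\textbf{($\Rightarrow$):}
Consider a routing.
A path from $\rho_a$ to $t_{a',i}$ has $a'\ge a$.
Each row index occurs $m$ times among the sources in~$S_1$ and $m$ times among the sinks in~$T_1$.
Hence $a'=a$ for all these paths, that is, they stay in their rows.
Likewise, the paths from~$S_2$ stay in their columns.
Along a row, each label is a prefix of the next.
The same holds along a column after applying $\flip$ to all labels.
So, in a fixed grid, the paths follow the row routes of some strings $x^a\in\Pi_a$ and the column routes of some strings $y^b\in\Pi_b$.

We show by induction on~$j$ that all $x^a$ and $y^b$ with $a,b\ge j$ agree in their first $j$ bits.
Assume that they agree in their first $j-1$ bits, which is trivial for $j=1$.
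Whenever $a\wedge b=j$, disjointness in the cell $(a,b)$ gives $x^a_{\le j}\ne\flip(y^b_{\le j})$, and therefore $x^a_j=y^b_j$.
Applying this to the cells $(j,b)$ and $(a,j)$ for all $a,b\ge j$ shows that all these $j$-th bits are equal.

Consequently, each $x^a$ is a prefix of $x^n\in\F$.
Select this member of~$\F$ in every grid.
As $t_{a,1}$ is reached, one of the $m$ selected members has a~$1$ in position~$a$.
\end{proof}

To force a routing, we make the required gain of one cover attainable only by the terminals of the first commodity, and that of another cover only by those of the second.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Given an instance of \SC{}, compute $D$ by Lemma~\ref{lem:grid}.
Put $Z_i:=S_i\cup T_i$ and $p:=|Z_1|=|Z_2|=2mn$.
Arcs incident to~$Z_1$ get gain~$1$, and arcs incident to~$Z_2$ get gain~$-1$.

We build~$H$ as follows.
Join each terminal~$z$ to a new vertex~$z'$ by $r-1$ parallel edges.
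Add the edge $y'z'$ for every source~$y$ and every sink~$z$.
Finally, add two new vertices joined by $r$ parallel edges $e_1,\dots,e_r$, and set $g(e_1):=-p$ and $g(e_2):=p$.
All remaining gains are zero.
The resulting network is bipartite and, since $|\F|\le2^n$ and $r$ is fixed, has extent $O(n^2)$.
We claim that $D$ has a routing if and only if the network is a \yes-instance of \DC{r}.

\textbf{($\Rightarrow$):}
For $i\in[2]$, let $C_i$ contain the paths from $S_i$ to~$T_i$ and a perfect matching between the primed copies of $S_i$ and~$T_i$.
For every $i\in[r]$, add to~$C_i$ the edge~$e_i$, and one edge $zz'$ for each terminal~$z$ at which $C_i$ has no path.
Each terminal needs such an edge in exactly $r-1$ covers, so the covers can be chosen disjoint.
All of them have gain zero.

\textbf{($\Leftarrow$):}
Let $C_1,\dots,C_r$ be a solution.
Each cover contains exactly one of $e_1,\dots,e_r$, so we may assume that $e_i\in C_i$.
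A terminal has only $r-1$ edges in~$H$, so it is an end of a path in exactly one cover.
It follows that $\sum_i g(C_i)=0$.
The numbers $g(C_i)+g(C_j)$ with $i<j$ are nonnegative and add up to $(r-1)\sum_i g(C_i)=0$.
Hence they all vanish.
Since $r\ge3$, this implies $g(C_i)=0$ for all~$i$.

The paths of~$C_1$ thus have total gain~$p$, which is possible only if their set of ends is exactly~$Z_1$.
Similarly, the paths of~$C_2$ have total gain~$-p$, so their set of ends is~$Z_2$.
Together, they form a routing.

By Theorem~\ref{thm:framework}, we obtain a polynomial parameter transformation from \SC{} to \DPM{r} on bipartite graphs of maximum degree at most three.
Proposition~\ref{prop:sc} now gives all three claims.
\end{proof}

\section{Hardness of Diverse Shortest Paths}\label{sec:paths}

Lemma~\ref{lem:grid} is also useful beyond matchings.
Funayama, Kobayashi, and Uno~\cite{dissimilar} proved that the following problem is fixed-parameter tractable in $r+d$, even on weighted digraphs.

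\problemdef{\DSP}
{A graph $G$, vertices $s$ and $t$, and integers $r,d\in\NN_0$.}
{Are there shortest $s$-$t$ paths $P_1,\dots,P_r$ with $|E(P_i)\sd E(P_j)|\ge d$ for all distinct $i,j\in[r]$?}

\begin{theorem}\label{thm:paths}
\DSP{} parameterized by $r+d$ is \WK-hard on unweighted undirected graphs.
Unless \collapse{}, it has no polynomial compression.
\end{theorem}

\begin{proof}
Take the disjoint union of two copies of the digraph~$D$ from Lemma~\ref{lem:grid}, and let $S_1,S_2,T_1,T_2$ now comprise the terminals of both copies.
Add vertices $s,u,v,t$ and the arcs $su$ and~$vt$.
Add all arcs from~$u$ to~$S_1$, from~$s$ to~$S_2$, from $T_1$ to~$t$, and from $T_2$ to~$v$.
Then split every vertex of the two copies into an arc, so that paths sharing this vertex share the arc.

A directed path within the split copies has at most $L:=4n+2$ vertices.
Give a vertex of these copies level $2j+1$, where $j$ is the largest number of vertices on such a path ending there.
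Give $s,u,v,t$ the levels $0$, $1$, $\ell-1$, and $\ell:=2L+4$, respectively.
Replace each arc by an undirected path whose length is the level difference of its ends.
The arcs $su$ and $vt$ remain single edges, while all other arcs become paths of length at least two.
The shortest $s$-$t$ paths in the resulting graph have length~$\ell$ and correspond exactly to the directed $s$-$t$ paths.
Set $r:=4mn$, which is the number of sources, and $d:=2\ell-2$.
Two shortest paths then have distance at least~$d$ if and only if they share at most one edge.

If $D$ has a routing, then we use it in both copies and extend its paths to $s$ and~$t$.
Paths of the first commodity share only~$su$, paths of the second share only~$vt$, and paths of different commodities share no edge.

Conversely, suppose that $r$ shortest paths pairwise share at most one edge.
Then their parts in the copies of~$D$ are vertex-disjoint, and so they use all terminals.
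A path that leads from $S_1$ to~$T_2$ contains both $su$ and~$vt$, so there is at most one such path.
In a copy without such a path, the sources in~$S_1$ are linked to all sinks in~$T_1$ of that copy.
The sources in~$S_2$ are then linked to those in~$T_2$, which gives a routing.
The theorem follows from Proposition~\ref{prop:sc}.
\end{proof}

\section{Conclusion}

We determined for which numbers of matchings the diverse perfect matching problem has a polynomial kernel, on general and on bipartite graphs.
Unless \collapse{}, the only such case with $r\geq2$ is that of two matchings in a bipartite graph, which is solvable in polynomial time.
Thus, a polynomial-time algorithm for a problem and a fixed-parameter algorithm for its diverse version do not together guarantee a polynomial kernel.

A difference between two and three matchings remains.
For two matchings, our parameter grows like $2^{O(\sqrt{\log N})}$ rather than polylogarithmically in the number~$N$ of choices, and we do not obtain \WK-hardness.
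Is \DPM{2} \WK-hard, or does it have a kernel of size $d^{O(\log d)}$?
It would also be interesting to know whether polynomial kernels exist on planar graphs, since our constructions are far from planar.

\end{document}
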